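\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\adm}{\mathbb{A}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\fo}{\ensuremath{\mathsf{FO}}\xspace}
\newcommand{\mso}{\ensuremath{\mathsf{MSO}}\xspace}
\newcommand{\fotc}{\ensuremath{\mathsf{FO(TC^1)}}\xspace}
\newcommand{\folfp}{\ensuremath{\mathsf{FO(LFP^1)}}\xspace}
\newcommand{\fodtc}{\ensuremath{\mathsf{FO(DTC^1)}}\xspace}
\newcommand{\foatc}{\ensuremath{\mathsf{FO(ATC^1)}}\xspace}

\begin{document}

\title[A Short Completeness Proof on Finite Trees]{A Short Completeness Proof for Fragments of Monadic Second-Order Logic on Finite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

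\begin{abstract}
Gheerbrant and ten Cate axiomatized the theory of finite node-labeled sibling-ordered trees in monadic second-order logic (\mso), in monadic transitive closure logic (\fotc) and in monadic least fixed-point logic (\folfp). Their completeness proof uses a separate Ehrenfeucht-Fra\"{\i}ss\'e game and a separate Feferman-Vaught theorem for each logic. We give a short, self-contained proof for the same axioms, in which a single pumping argument prunes a Henkin model to a finite tree. The induction scheme selects the places at which to cut. A count of \mso types, which need not be definable in the logic at hand, shows that the cutting stops. The proof also covers deterministic and alternating transitive closure.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the following theorem of Gheerbrant and ten Cate \cite{GtC}. Let $\Lambda$ be one of \mso, \fotc and \folfp. Then every $\Lambda$-sentence that holds in all finite node-labeled sibling-ordered trees can be derived, in the natural calculus for $\Lambda$, from ten first-order axioms and an induction scheme. First-order theorems of this kind were obtained earlier by Doets \cite{Doets}, by Backofen, Rogers and Vijay-Shanker \cite{BRV}, and by ten Cate and Marx \cite{CM}. The motivation comes from model-theoretic syntax and from query languages for XML.

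The proof in \cite{GtC} adapts the method of Doets. One takes a Henkin model of the axioms and considers, for each node $a$, the forest $T_a$ made of $a$, its later siblings and all their descendants. The induction scheme is applied to the property ``$T_a$ agrees with some finite forest on all $\Lambda$-sentences of quantifier depth $n$''. This property has to be definable in $\Lambda$, so the types must be those of $\Lambda$ itself. The induction step then calls for a composition theorem for $\Lambda$ that preserves quantifier depth. As a result, \cite{GtC} uses three games and three Feferman-Vaught theorems, and also has to show that substructures and fusions of Henkin structures are again Henkin structures. Later model-theoretic completeness proofs for \mso on infinite words \cite{Riba} and on finite words \cite{Linkhorn} also rest on composition. We know of no other proof for \fotc or \folfp.

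We avoid these constructions by never applying the induction scheme to a statement about types. Fix a single sentence $\varphi$ that is true in the model. The nodes $b$ such that $\varphi$ stays true when a given forest is cut down to $T_b$ form a $\Lambda$-definable set, so the induction scheme provides a last such node $a$. No smaller forest inside $T_a$ has the same \mso type as $T_a$, for it could otherwise take the place of $T_a$. We keep $a$ and repeat the step on the two forests that make up the rest of $T_a$. Each of them realizes fewer types than before, so we end with a finite model of $\varphi$. Since the types are only counted, they need not be definable, and \mso types serve for all three logics. All that we need from games is the classical copying strategy.

Several ingredients are borrowed. The plan of first building a Henkin model \cite{Henkin} and then making it finite is that of \cite{GtC}, following \cite{Doets}. The forests $T_a$ and the use of relativization also come from \cite{GtC}. Replacing a subtree by a smaller one of the same type is the pumping argument for tree automata \cite{TW}; Sankaran \cite{Sankaran} uses it to find small equivalent substructures of trees that are already finite. Choosing a last witness is a familiar move in provability logic. Taking the first-order definable sets as admissible is usual in the Henkin semantics of inductive definitions (see for instance \cite{VD}). What we add is the observation that the choice of a last node for one sentence, together with an external count of types, makes pumping terminate in an infinite model.

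Sections \ref{sec:prelim} and \ref{sec:ax} recall the logics and the axioms. Section \ref{sec:henkin} builds a Henkin model, and Section \ref{sec:op} proves two facts about its substructures. Section \ref{sec:main} contains the pruning argument and the completeness theorem. In Section \ref{sec:other} we apply the same proof to two further logics whose study is proposed in \cite{GtC}. No result of \cite{GtC} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Trees}

We fix a vocabulary $\sigma=\{<,\prec,P_1,\ldots,P_k\}$, where the labels $P_i$ are unary. We write $\leq$ and $\preceq$ for the reflexive closures of $<$ and $\prec$.

\begin{defi}[Finite tree]
A \emph{finite tree} is a finite $\sigma$-structure with the following properties. The relation $<$ is a strict partial order with a least element, the \emph{root}, and the ancestors of each node form a chain. The relation $\prec$ linearly orders the children of each node and relates no other pairs.
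\end{defi}

\subsection{The Three Logics}

Let $\Lambda\in\{\mso,\fotc,\folfp\}$. Atomic formulas are the first-order ones and the formulas $Xx$, where $X$ is a set variable. As in \cite{Enderton}, the source of the first-order axioms below, $\forall$ is primitive and $\exists$ stands for $\neg\forall\neg$. Each logic extends first-order logic by one kind of \emph{operator formula} $Q$, to which we attach a \emph{body} $\beta_Q(X)$:
\[
\begin{array}{lll}
\Lambda & Q & \beta_Q(X)\\[2pt] \hline
\mso\rule{0pt}{13pt} & \forall X\chi & \chi\\[2pt]
\fotc & [TC_{xy}\chi](u,v)\quad & \bigl(Xu\wedge\forall x\forall y(Xx\wedge\chi\to Xy)\bigr)\to Xv\\[2pt]
\folfp\quad & [LFP_{Xx}\chi]y & \forall x(\chi\to Xx)\to Xy
\end{array}
\]
Here $\chi$ is any $\Lambda$-formula and may have further free variables. In the second line $X$ does not occur in $\chi$, and in the third $\chi$ is positive in $X$.

In the standard semantics, $Q$ holds if and only if $\beta_Q(X)$ holds for every subset $X$ of the domain. This gives the usual meaning to the reflexive transitive closure and to the least fixed point. Replacing each $Q$ by $\forall X\beta_Q(X)$ turns a $\Lambda$-formula into its \emph{\mso translation}.

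The \emph{operator depth} of a formula is the nesting depth of its operator formulas, and formulas of operator depth $0$ are called \emph{first-order}. For a formula $\psi(z)$, we obtain $\beta_Q(\psi)$ by replacing each atom $Xt$ in which $X$ is free by $\psi(t)$, renaming bound variables if necessary. If $\psi$ is first-order, then $\beta_Q(\psi)$ has smaller operator depth than $Q$.

\section{The Axiomatizations}\label{sec:ax}

We recall the systems of \cite{GtC}. The calculus $\vdash_\Lambda$ consists of the first part of Figure \ref{fig:logic} and the part that belongs to $\Lambda$. Proofs may use an infinite supply of unary predicates outside $\sigma$. In the rule Gen we require $P$ to be absent from $Q$ as well as from $\xi$. This condition is tacit in \cite{GtC} and is needed for soundness. The system $\vdash^{tree}_\Lambda$ adds the axioms of Figure \ref{fig:tree} to $\vdash_\Lambda$.

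\begin{figure}[ht]
\hrule\smallskip
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\emph{For all three logics}}\\
FO1 & all instances of propositional tautologies\\
FO2 & $\forall x\varphi\to\varphi[t/x]$, for $t$ substitutable for $x$\\
FO3 & $\forall x(\varphi\to\psi)\to(\forall x\varphi\to\forall x\psi)$\\
FO4 & $\varphi\to\forall x\varphi$, for $x$ not free in $\varphi$\\
FO5 & $x=x$\\
FO6 & $x=y\to(\varphi\to\varphi')$, for atomic $\varphi$, where $\varphi'$ has $y$ for some occurrences of $x$\\
Rules & modus ponens; from $\varphi$ infer $\forall x\varphi$\\[4pt]
\multicolumn{2}{@{}l}{\emph{For \mso}}\\
COMP & $\exists X\forall x(Xx\leftrightarrow\varphi)$, for $X$ not free in $\varphi$\\
MSO1 & $\forall X\varphi\to\varphi[P/X]$, for a set variable or predicate $P$ substitutable for $X$\\
MSO2 & $\forall X(\varphi\to\psi)\to(\forall X\varphi\to\forall X\psi)$\\
MSO3 & $\varphi\to\forall X\varphi$, for $X$ not free in $\varphi$\\
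Rule & from $\varphi$ infer $\forall X\varphi$\\[4pt]
\multicolumn{2}{@{}l}{\emph{For \fotc and \folfp}}\\
Inst & $Q\to\beta_Q(\psi)$, for every $\Lambda$-formula $\psi$\\
Gen & from $\xi\to\beta_Q(P)$ infer $\xi\to Q$, for a unary predicate $P$ not in $\xi$ or $Q$
\end{tabular}
\smallskip\hrule
\caption{Logical axioms and rules}\label{fig:logic}
\end{figure}

\begin{figure}[ht]
\hrule\smallskip
\begin{tabular}{@{}ll@{}}
T1 & $\forall xyz\,(x<y\wedge y<z\to x<z)$\\
T2 & $\neg\exists x\,(x<x)$\\
T3 & $\forall xy\,(x<y\to\exists z(x<_{ch}z\wedge z\leq y))$\\
T4 & $\exists x\forall y\,(x\leq y)$\\
T5 & $\forall xyz\,(x<z\wedge y<z\to x\leq y\vee y\leq x)$\\
T6 & $\forall xyz\,(x\prec y\wedge y\prec z\to x\prec z)$\\
T7 & $\neg\exists x\,(x\prec x)$\\
T8 & $\forall xy\,(x\prec y\to\exists z(x\prec_{ns}z\wedge z\preceq y))$\\
T9 & $\forall x\exists y\,(y\preceq x\wedge\neg\exists z(z\prec y))$\\
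T10 & $\forall xy\,((x\prec y\vee y\prec x)\leftrightarrow(\exists z(z<_{ch}x\wedge z<_{ch}y)\wedge x\neq y))$\\
Ind & $\forall x\,(\forall y((x<y\vee x\prec y)\to\theta(y))\to\theta(x))\to\forall x\,\theta(x)$\\[4pt]
\multicolumn{2}{@{}l}{In Ind, $\theta(x)$ is a $\Lambda$-formula over $\sigma$ whose only free variable is $x$.}\\
\multicolumn{2}{@{}l}{$x<_{ch}y$ stands for $x<y\wedge\neg\exists z(x<z\wedge z<y)$.}\\
\multicolumn{2}{@{}l}{$x\prec_{ns}y$ stands for $x\prec y\wedge\neg\exists z(x\prec z\wedge z\prec y)$.}
\end{tabular}
\smallskip\hrule
\caption{Tree axioms}\label{fig:tree}
\end{figure}

Every axiom holds in every finite tree, however the free variables and extra predicates are interpreted, and the rules preserve this property. For Ind, note that $x<y$ and $x\prec y$ both imply that $y$ follows $x$ in depth-first order. So $\vdash^{tree}_\Lambda$ is sound. Conversely, \emph{a finite model of T1--T10 is a finite tree}: T1, T2, T4 and T5 give the condition on $<$, and T6, T7 and T10 give the condition on $\prec$.

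The rule Gen is also derivable in $\vdash_{\mso}$, with a fresh set variable for $P$. Indeed, from $\xi\to\chi[P/X]$ we get $\xi\to\forall P\chi[P/X]$ by generalization, MSO2 and MSO3. The same three steps turn the instance $\forall P\chi[P/X]\to\chi$ of MSO1 into $\forall P\chi[P/X]\to\forall X\chi$. In the same way, FO2--FO4 let us infer $\xi\to\forall x\chi$ from $\xi\to\chi[c/x]$ for a fresh variable $c$.

We will prove that $\vdash^{tree}_\Lambda$ derives every $\Lambda$-sentence that is true in all finite trees.

\section{Henkin Completeness}\label{sec:henkin}

From now on, a set is called \emph{definable} if it is defined by a first-order formula over $\sigma$ with elements as parameters.

\begin{defi}[Frames]
A \emph{frame} $\frM$ is a relational structure together with a family $\adm$ of subsets of its domain, called \emph{admissible}. Formulas are evaluated as usual, except that $Q$ holds if and only if $\beta_Q(X)$ holds for every $X\in\adm$. A frame over $\sigma$ is a \emph{weak Henkin structure} if $\adm$ is a Boolean algebra of sets that contains all definable sets.
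\end{defi}

A $\Lambda$-formula and its \mso translation agree in every frame. The Henkin structures of \cite{GtC} must admit every $\Lambda$-definable set. We do not need this, which shortens the usual construction. A set of formulas is \emph{consistent} if $\vdash_\Lambda$ refutes no finite conjunction of its members.

\begin{lem}\label{lem:henkin}
Every consistent set $\Gamma$ of $\Lambda$-sentences over $\sigma$ is true in some weak Henkin structure.
\end{lem}

\begin{proof}
Add countably many new individual variables $c$ and new unary letters $P$, and call them \emph{names}. The letters $P$ are set variables if $\Lambda=\mso$, and predicates otherwise. The set $\Gamma$ stays consistent, since the names in a proof can be renamed to unused old symbols. Call a formula \emph{closed} if it binds no name and all its free variables are names.

Enumerate the closed formulas of the form $\forall x\chi$ or $Q$. For each in turn, add to $\Gamma$ the \emph{witness formula}
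\[
\chi[c/x]\to\forall x\chi\qquad\text{or}\qquad\beta_Q(P)\to Q,
\]
where $c$ or $P$ is a name that occurs neither in that formula nor in an earlier witness formula. This preserves consistency. For suppose that a conjunction $\xi$ of formulas already present refutes $\beta_Q(P)\to Q$. Then $\vdash_\Lambda\xi\to\beta_Q(P)$ and $\vdash_\Lambda\xi\to\neg Q$. By Gen we have $\vdash_\Lambda\xi\to Q$, and hence $\vdash_\Lambda\neg\xi$. The case of $\forall x\chi$ is the same. Extend the result to a maximal consistent set $\Delta$ of closed formulas.

The domain of $\frM$ consists of the individual names modulo the relation $(c=d)\in\Delta$. By FO5 and FO6 this is an equivalence relation that respects membership of atomic formulas in $\Delta$. So we can interpret $\sigma$ and the names in such a way that a closed atomic formula is true if and only if it is in $\Delta$. Let $\adm$ consist of the sets defined by first-order formulas $\psi(z)$ that are closed apart from $z$. These formulas may contain names of both kinds. Then $\frM$ is a weak Henkin structure.

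We show that a closed formula is true in $\frM$ if and only if it is in $\Delta$, by induction on operator depth and, within a given depth, on length. Connectives are handled by maximal consistency, and $\forall x$ by FO2 and the witness formulas. Consider an operator formula $Q$.

If $Q\notin\Delta$, then $\beta_Q(P)\notin\Delta$ for its witness $P$. So $\beta_Q(P)$ is false by the induction hypothesis. As $P$ denotes an admissible set, $Q$ is false.

If $Q\in\Delta$, let $A\in\adm$ be defined by $\psi(z)$ as above. For \fotc and \folfp, Inst gives $\beta_Q(\psi)\in\Delta$. This formula has smaller operator depth than $Q$, so it is true, which means that $A$ satisfies $\beta_Q$. For \mso, COMP and the witness formulas give a name $P$ with $\forall z(Pz\leftrightarrow\psi)\in\Delta$, and MSO1 gives $\beta_Q(P)\in\Delta$. Both formulas are true by the induction hypothesis, so again $A$ satisfies $\beta_Q$. Hence $Q$ is true.
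\end{proof}

\section{Substructures of Henkin Structures}\label{sec:op}

Let $\frM$ be a frame and $D$ a non-empty subset of its domain. The \emph{substructure} $\frM\rest D$ has domain $D$, the induced relations, and the admissible sets $A\cap D$ for $A\in\adm$.

\subsection{Relativization}

Let $\delta(x)$ be a first-order formula, possibly with further free variables, and let $\varphi$ be a $\Lambda$-formula. After renaming, we may assume that they share no variables. The \emph{relativization} $\varphi^\delta$ leaves atoms unchanged, commutes with the connectives and with $\forall X$, and satisfies
\begin{align*}
(\forall x\chi)^\delta&=\forall x(\delta(x)\to\chi^\delta),\\
([TC_{xy}\chi](u,v))^\delta&=[TC_{xy}\,\delta(x)\wedge\delta(y)\wedge\chi^\delta](u,v),\\
([LFP_{Xx}\chi]y)^\delta&=[LFP_{Xx}\,\delta(x)\wedge\chi^\delta]y.
\end{align*}
It is again a $\Lambda$-formula.

\begin{lem}[Relativization]\label{lem:rel}
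Suppose that $\delta$, for given values of its further variables, defines a non-empty set $D$ in a frame $\frM$. Then for every $\Lambda$-sentence $\varphi$ we have $\frM\models\varphi^\delta$ if and only if $\frM\rest D\models\varphi$.
\end{lem}

\begin{proof}
We prove for all formulas $\varphi$, all $\bar a$ in $D$ and all $A_1,\ldots,A_m\in\adm$ that
\[
\frM\models\varphi^\delta[\bar a,A_1,\ldots,A_m]\iff\frM\rest D\models\varphi[\bar a,A_1\cap D,\ldots,A_m\cap D].
\]
The induction is on operator depth and then on length. Atoms, connectives and $\forall x$ are immediate. For an operator formula $Q$, the body of $Q^\delta$ is logically equivalent to $(\beta_Q)^\delta$, and the induction hypothesis applies to $\beta_Q$. As $A$ ranges over $\adm$, the set $A\cap D$ ranges over the admissible sets of $\frM\rest D$. This gives the claim for $Q$.
\end{proof}

\subsection{Replacing a Module}

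We recall the classical Ehrenfeucht-Fra\"{\i}ss\'e game (see \cite[Chapters 3 and 7]{Libkin}) for two frames in a finite vocabulary. In each round, Spoiler picks an element or an admissible set of either frame, and Duplicator picks an object of the same kind in the other. Duplicator wins if the chosen elements form a partial isomorphism that respects membership in the chosen sets. We write $\frM\equiv_n\frN$ if she has a winning strategy for $n$ rounds.

\emph{The relation $\equiv_n$ is an equivalence relation with finitely many classes, and equivalent frames agree on all \mso sentences of quantifier depth at most $n$.} The textbook proof applies to arbitrary frames. Define the $0$-type of a tuple of elements and admissible sets to be the set of atomic formulas it satisfies. Define its $(m+1)$-type to consist of its $0$-type and the set of $m$-types of its extensions by one element or one admissible set. Three facts follow by induction on $m$. Tuples of a given length have finitely many $m$-types. The $m$-type decides all formulas of quantifier depth at most $m$. Duplicator can win $m$ more rounds exactly when the $m$-types agree.

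In a frame whose relations are unary or binary, a set $D$ is a \emph{module} if no element outside $D$ distinguishes between elements of $D$. That is, for every binary relation $B$, all $s\notin D$ and all $d,d'\in D$, we have $B(s,d)\Leftrightarrow B(s,d')$ and $B(d,s)\Leftrightarrow B(d',s)$.

\begin{lem}[Replacement]\label{lem:rep}
Let $\frM$ be such a frame, and suppose that $\adm$ is a Boolean algebra. Let $S,D,E\in\adm$, where $D$ is a module, $\emptyset\neq E\subseteq D$ and $S\cap D=\emptyset$. If $\frM\rest D\equiv_n\frM\rest E$, then $\frM\rest(S\cup D)\equiv_n\frM\rest(S\cup E)$.
\end{lem}

\begin{proof}
Duplicator answers an element of $S$ by itself, and any other element by her strategy for $D$ and $E$. She answers a set $A$ by $(A\cap S)\cup A'$, where $A'$ is the answer of that strategy to $A\setminus S$. These sets are admissible because $\adm$ is a Boolean algebra. Atomic facts inside $S$ are trivially preserved, and those outside $S$ are preserved by her strategy. Those linking an element of $S$ to one outside $S$ are preserved because $D$ is a module that includes $E$.
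\end{proof}

\section{Completeness on Finite Trees}\label{sec:main}

Throughout this section, $\frM$ is a weak Henkin structure that satisfies T1--T10 and all instances of Ind for $\Lambda$.

\subsection{Forests}

We pass to the usual encoding of an ordered tree as a binary tree, by first child and next sibling. Write $x\lhd y$ for $\exists z(x\prec z\wedge z\leq y)$, and put
\[
L_a=\{y\mid a<y\},\qquad R_a=\{y\mid a\lhd y\},\qquad T_a=\{a\}\cup L_a\cup R_a .
\]
Thus $y\in T_a$ if and only if $a\preceq u\leq y$ for some $u$. The sets $T_a$ and the empty set are called \emph{forests}. They are definable, and hence admissible. Let $\frM^*$ be the frame obtained from $\frM$ by replacing the relation $\prec$ with $\lhd$ and keeping the admissible sets. The purpose of this change is to make the forests into modules.

\begin{lem}\label{lem:forest}
The following hold for all nodes $a$ and $b$.
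\begin{enumerate}
\item $a\prec b$ if and only if $a\lhd b\wedge\forall z(z<b\to z<a)$.
\item $T_a$ is the disjoint union of $\{a\}$, $L_a$ and $R_a$, and the last two sets are forests.
\item If $b\in T_a$, then $T_b\subseteq T_a$.
\item $T_a$ is a module of $\frM^*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p<_{ch}x$, then by T1 and T5 we have $z<x$ if and only if $z\leq p$. So a node has at most one parent. By T6, T7 and T10, the relation $\prec$ linearly orders the children of each node and relates no other pairs. It follows that
\begin{equation}\tag{$\dagger$}
\text{siblings have the same proper ancestors, and so are incomparable under }\leq.
\end{equation}

(1) The forward direction follows from $(\dagger)$. Conversely, let $a\prec u\leq b$. If $u<b$, then $u<a$ by assumption, contrary to $(\dagger)$. So $u=b$.

(2) We have $a\notin L_a$ by T2. If $a\prec u\leq y$ and also $a\leq y$, then $a$ and $u$ are comparable by T5, contrary to $(\dagger)$. So the three sets are disjoint. If $L_a\neq\emptyset$, then $a$ has a first child $c$ by T3 and T9, and $L_a=T_c$ by T3. If $R_a\neq\emptyset$, then $a$ has a next sibling $c$ by T8, and $R_a=T_c$.

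(3) It suffices to show that $T_a$ is closed under descendants and under later siblings. The first holds by T1. For the second, let $a\preceq u\leq y\prec w$. Either $u=y$ and so $a\preceq w$, or $u<y$ and so $u<w$ by $(\dagger)$. In both cases $w\in T_a$.

(4) Let $s\notin T_a$. By (3), no $y\in T_a$ satisfies $y<s$ or $y\lhd s$. It remains to show that each of $L_s$ and $R_s$ either includes $T_a$ or is disjoint from it. This is clear unless there is some $y\in T_a\cap T_s$, say with $a\preceq u\leq y$ and $s\preceq v\leq y$. By T5, $u$ and $v$ are comparable. If $u<v$, then $u<s$ by $(\dagger)$, contrary to $s\notin T_a$. If $v<u$, then $v<a$ by $(\dagger)$, so $a\in T_s$. If $u=v$, then $a\preceq s$ or $s\preceq a$; the first is excluded, so again $a\in T_s$. As $a\neq s$, one of the forests $L_s$ and $R_s$ contains $a$. It includes $T_a$ by (3), and the other is disjoint from $T_a$ by (2).
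\end{proof}

The next lemma is our only use of Ind. Parameters are removed by quantifying over them, as one does in Peano arithmetic.

\begin{lem}[Last nodes]\label{lem:last}
Let $W\neq\emptyset$ be defined in $\frM$ by a $\Lambda$-formula $\psi(y,\bar p)$ over $\sigma$ with elements as parameters. Then there is a node $a$ such that $W\cap T_a=\{a\}$.
\end{lem}

\begin{proof}
Write $W_{\bar p}$ for the set defined by $\psi(y,\bar p)$. Let $\theta(x)$ be the $\Lambda$-formula that says
\[
\forall\bar p\,\bigl(W_{\bar p}\cap T_x\neq\emptyset\ \to\ \exists a\ (W_{\bar p}\cap T_a=\{a\})\bigr).
\]
Suppose that $\theta(z)$ holds for all $z$ with $x<z$ or $x\prec z$, and that $W_{\bar p}$ meets $T_x$. Either $W_{\bar p}\cap T_x=\{x\}$, or $W_{\bar p}$ meets $T_z$ for one of these $z$. In both cases the required $a$ exists, so $\theta(x)$ holds. By Ind, $\theta$ holds everywhere. Now apply it to any $x\in W$.
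\end{proof}

\subsection{Pruning and the Main Theorem}

For non-empty sets of nodes, we write $D\models\varphi$ for $\frM^*\rest D\models\varphi$, and $D\equiv_nE$ for $\frM^*\rest D\equiv_n\frM^*\rest E$.

\begin{lem}[Pruning]\label{lem:prune}
Let $\varphi$ be a $\Lambda$-sentence in the vocabulary of $\frM^*$. Let $T$ be a forest and $S$ a definable set disjoint from $T$. If $S\cup T\models\varphi$, then $S\cup F\models\varphi$ for some finite $F\subseteq T$.
\end{lem}

\begin{proof}
Let $n$ be the quantifier depth of the \mso translation of $\varphi$. Let $h(T)$ be the number of $\equiv_n$-classes represented among the forests $T_b$ with $b\in T$. This is a natural number, and we argue by induction on it, for all $S$ at once. If $T=\emptyset$, take $F=\emptyset$. Otherwise consider
\[
W=\{b\in T\mid S\cup T_b\models\varphi\}.
\]
This set is non-empty, since $T=T_b$ for some $b\in T$. Apply Lemma \ref{lem:rel} in $\frM^*$ to a formula $\delta(x)$ expressing $x\in S\cup T_b$, and then replace $\lhd$ by its definition. (Any $\prec$ in $\delta$ is first eliminated by Lemma \ref{lem:forest}(1).) This shows that $W$ is defined in $\frM$ by a $\Lambda$-formula with elements as parameters. By Lemma \ref{lem:last} there is a node $a$ with $W\cap T_a=\{a\}$. In particular $T_a\subseteq T$, and
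\[
S\cup\{a\}\cup L_a\cup R_a\models\varphi .
\]

No $b\in L_a\cup R_a$ satisfies $T_b\equiv_nT_a$. Otherwise, as $T_b\subseteq T_a$ and $T_a$ is a module, Lemma \ref{lem:rep} would give $S\cup T_b\equiv_nS\cup T_a$. Then $b\in W$, contrary to the choice of $a$. So the class of $T_a$ is counted in $h(T)$ but not in $h(L_a)$ or $h(R_a)$. Since $L_a,R_a\subseteq T$, we get
\[
h(L_a)<h(T)\qquad\text{and}\qquad h(R_a)<h(T).
\]

The induction hypothesis for the forest $L_a$ and the definable set $S\cup\{a\}\cup R_a$ gives a finite $F_1\subseteq L_a$ with $S\cup\{a\}\cup F_1\cup R_a\models\varphi$. The induction hypothesis for the forest $R_a$ and the definable set $S\cup\{a\}\cup F_1$ then gives a finite $F_2\subseteq R_a$ with $S\cup\{a\}\cup F_1\cup F_2\models\varphi$. Take $F=\{a\}\cup F_1\cup F_2$.
\end{proof}

\begin{lem}\label{lem:finite}
Every $\Lambda$-sentence $\varphi$ over $\sigma$ that is true in $\frM$ is true in some finite tree.
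\end{lem}

\begin{proof}
Let $\alpha$ be the conjunction of $\varphi$ and T1--T10. Let $\alpha^*$ result from $\alpha$ by replacing $\prec$ with its definition in Lemma \ref{lem:forest}(1), so that $\frM^*\models\alpha^*$. By T4, the whole domain is a forest $T_r$. Lemma \ref{lem:prune} with $S=\emptyset$ gives a finite set $F$ with $\frM^*\rest F\models\alpha^*$. Finite sets are definable, so every subset of $F$ is admissible, and $\alpha^*$ holds on $F$ in the standard semantics. Define $\prec$ on $F$ by evaluating the formula of Lemma \ref{lem:forest}(1) in $\frM^*\rest F$. We obtain a finite model of $\alpha$. It satisfies T1--T10, so it is a finite tree, and it satisfies $\varphi$.
\end{proof}

\begin{thm}[Gheerbrant and ten Cate]\label{thm:main}
Let $\Lambda\in\{\mso,\fotc,\folfp\}$. A $\Lambda$-sentence over $\sigma$ is true in all finite trees if and only if it is provable in $\vdash^{tree}_\Lambda$.
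\end{thm}

\begin{proof}
Soundness was noted in Section \ref{sec:ax}. If $\varphi$ is not provable, then $\neg\varphi$, T1--T10 and the instances of Ind form a consistent set. By Lemma \ref{lem:henkin} this set is true in a weak Henkin structure. By Lemma \ref{lem:finite}, $\neg\varphi$ is then true in a finite tree.
\end{proof}

Formulas with free individual variables reduce to sentences by universal closure, and so do \mso formulas with free set variables. In the other two logics, free set variables can be counted among the labels, in Ind as elsewhere.

\section{Other Fragments}\label{sec:other}

The conclusion of \cite{GtC} proposes the study of monadic deterministic and alternating transitive closure logic, \fodtc and \foatc. We use the usual definitions of these operators \cite{Immerman}. The formula $[DTC_{xy}\chi](u,v)$ has the body
\[
\Bigl(Xu\wedge\forall x\forall y\bigl(Xx\wedge\chi(x,y)\wedge\forall z(\chi(x,z)\to z=y)\to Xy\bigr)\Bigr)\to Xv .
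\]
In $[ATC_{xy}\,\chi,\eta](u,v)$, the formula $\chi(x,y)$ defines the edges and $\eta(x)$ defines the universal nodes. Its body is
\[
\Bigl(Xv\wedge\forall x\bigl(\exists y(\chi\wedge Xy)\wedge(\eta\to\forall y(\chi\to Xy))\to Xx\bigr)\Bigr)\to Xu .
\]
For either logic, let $\vdash^{tree}_\Lambda$ consist of the first-order axioms and rules, Inst and Gen for the new operator, T1--T10, and Ind for $\Lambda$-formulas.

\begin{thm}
Theorem \ref{thm:main} also holds for $\Lambda\in\{\fodtc,\foatc\}$.
\end{thm}

\begin{proof}
Soundness and Lemma \ref{lem:henkin} use only Inst, Gen and the fact that $\beta_Q(\psi)$ has smaller operator depth than $Q$ for first-order $\psi$. The shape of the bodies matters only in Lemma \ref{lem:rel}. Relativize both operators by replacing $\chi$ with $\delta(x)\wedge\delta(y)\wedge\chi^\delta$, and $\eta$ with $\eta^\delta$. In the resulting body, the condition under $\forall x$ is vacuous when $\delta(x)$ fails, and the quantifiers over $y$ and $z$ are in effect restricted to $\delta$. So the body of $Q^\delta$ is again equivalent to $(\beta_Q)^\delta$. The rest of the proof is unchanged.
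\end{proof}

With no operator at all, the same argument proves the first-order completeness theorem.

\section{Conclusion}

Completeness on finite trees does not require a composition theorem for the logic being axiomatized. Beyond the construction of a Henkin model, we used that the logic translates into \mso and is closed under first-order operations, substitution of first-order definitions, and relativization. The translation bounds the number of types, and relativization lets the induction scheme choose where to cut.

Gheerbrant and ten Cate also ask about finite structures of bounded treewidth and about infinite trees. We have not addressed these questions. Our argument relies on a decomposition into modules that is definable in the model, and it produces only finite structures.

\end{document}
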